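\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\a{\alpha}
\def\b{\beta}
\def\G{\Gamma}
\def\z{\zeta}
\def\ve{\varepsilon}
\def\vt{\vartheta}
\def\wt{\widetilde}
\def\C{\mathbb C}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\begin{document}
\title{Global Asymptotics of the Meixner Polynomials,\\ Uniformly in the Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Combining the three-term recurrence relation with Liouville--Green estimates and Levinson's $\log\log$ theorem, we obtain two complete large-$n$ expansions of the Meixner polynomials $m_n(x;\b,c)$. They hold in two overlapping half-planes which cover the complex plane. One involves a Bessel function and the other a Kummer function. The constants in the error terms are independent of $x$, of $\b\in[1,\infty)$ and of $c\in(0,1)$. This improves the global formulas of Wang and Wong [Asymptot. Anal. {\bf 75} (2011), 211--231], which give the leading term for fixed $\b\in[1,2)$ and fixed $c$.
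\end{abstract}

\noindent{\bf AMS Subject Classification:} Primary 41A60; Secondary 33C45, 34E20.

\noindent{\bf Keywords:} Uniform asymptotics; Meixner polynomials; Bessel function; Kummer function.

\section{Introduction}

This paper concerns Meixner polynomials of large degree whose parameters may depend on the degree in an arbitrary way. Varying parameters occur naturally in applications: $\b$ is proportional to the degree in the random growth model of \cite{Jo00}, and $c$ tends to zero in the passage to the Plancherel measure \cite{Jo01}.

We use the normalization
\begin{equation}
m_n(x;\b,c)=(\b)_n\,{}_2F_1(-n,-x;\b;1-c^{-1}),\qquad \b>0,\quad 0<c<1.
\end{equation}
These polynomials are orthogonal on the nonnegative integers with respect to the weight
\begin{equation}
w(x):=\frac{\G(x+\b)}{\G(x+1)}\,c^x .
\end{equation}

For fixed $\b$ and $c$, Jin and Wong \cite{JW98} found two infinite expansions in parabolic cylinder functions, valid for $x/n$ in compact subintervals of $(0,\infty)$. By the Riemann--Hilbert method, Wang and Wong obtained first local formulas \cite{WW08}, and then two Airy-type formulas which cover the whole plane \cite{WW11}. The latter have an error $O(1/n)$ for fixed $1\le\b<2$ and fixed $c$. Aptekarev and Tulyakov \cite{AT12,AT15} studied several separate scaling regimes of the polynomials and their Christoffel--Darboux kernels, including one that leads to the discrete Bessel kernel. Farid Khwaja and Olde Daalhuis \cite{FO14} gave expansions of ${}_2F_1$ which are uniform in its argument, but in which the large parameters grow along a few fixed directions. We know of no result that is uniform in $x$, $\b$ and $c$ together.

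The difficulty is that the configuration treated in \cite{WW11} degenerates in several ways. As $c\to0$, the two turning points coalesce. As $c\to1$, the left turning point meets the origin. When $\b$ passes $n(1-c)/c$, the saturated interval, where the zeros cling to the integers, disappears. We shall show that two formulas nevertheless suffice for all $x\in\C$, $\b\ge1$ and $0<c<1$. In a right half-plane the polynomial is expressed through $J_{x-n}$ and its derivative, and in a left half-plane through ${}_1F_1(-x;\b;\cdot)$ and its derivative. Both formulas are exact identities with analytic coefficients, so they keep their meaning at the zeros. The coefficients have complete expansions in powers of $1/(n+\frac12)$, with error constants independent of all three variables.

Several ingredients are borrowed. Ratios of consecutive polynomials are used as in \cite{VG89}, and the zero distribution is built as in \cite{KV99,WW08}. Dunster used Bessel approximants for the Charlier polynomials \cite{Du01}, and Whittaker approximants for a turning point near a simple pole \cite{Du94}. The idea of defining the coefficients exactly from two solutions, and estimating them only away from the turning points, is taken from Dunster, Gil and Segura \cite{DGS17}; see also \cite{Du25}. They reach the turning points by Cauchy's formula. Our estimates blow up along the whole real line, and we cross it by Levinson's theorem instead. As a result, none of the degenerate regimes needs a local analysis.

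Section 2 derives an expansion off the real line from the recurrence relation. Section 3 constructs the arguments of the two special functions. Section 4 compares the resulting parametrices with the polynomial and the function of the second kind. The main theorem is stated and proved in Section 5, where it is also compared with the formulas in \cite{WW11}.

\section{Recurrence relation and outer expansion}

Throughout, $n\ge0$, $\b\ge1$, $0<c<1$, and
\begin{equation}
y:=x+\tfrac12,\qquad L:=n+\tfrac12,\qquad \a:=\b-1,\qquad \nu:=y-L=x-n,\qquad \lambda(u):=u\log u-u .
\end{equation}
Branches are principal unless otherwise specified. The letter $C$ denotes positive constants which may depend on the order of an expansion, but never on $n$, $x$, $\b$ or $c$.

The monic and orthonormal polynomials are $\pi_n:=(1-c^{-1})^{-n}m_n$ and $p_n:=\gamma_n\pi_n$, where
\begin{equation}
\gamma_n:=\left[\frac{(1-c)^{2n+\b}c^{-n}}{\G(n+\b)\G(n+1)}\right]^{1/2}.
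\end{equation}
Put
\begin{equation}
q_n(x):=\sum_{k=0}^\infty\frac{p_n(k)w(k)}{x-k},\qquad
G(x):=p_n(x)q_n(x)=\sum_{k=0}^\infty\frac{p_n(k)^2w(k)}{x-k};
\end{equation}
the last equality follows from orthogonality. The recurrence relation \cite[\S18.22]{DLMF} reads
\begin{equation}\label{rec}
\pi_{j+1}=[y-B(j+\tfrac12)]\pi_j-A(j)\pi_{j-1},\qquad
A(v):=\frac{cv(v+\a)}{(1-c)^2},\quad B(v):=\frac{v+c(v+\a)}{1-c}.
\end{equation}
Define
\begin{equation}
a_v,\,b_v:=B(v)\mp2\sqrt{A(v)}=\frac{\big(\sqrt v\mp\sqrt{c(v+\a)}\big)^2}{1-c},\qquad
R_v:=\sqrt{y-a_v}\sqrt{y-b_v},
\end{equation}
and write $a,b,R$ for $a_L,b_L,R_L$. In the \emph{saturated case} $c(L+\a)\le L$ we set $a_*:=0$. In the \emph{void case} $c(L+\a)>L$ we set $a_*:=a$. With $\ell:=b-a_*$, one checks in each case that
\begin{equation}\label{ell}
\ell\ge\frac L{1-c},\qquad L<b\le\frac{\ell^2}L,\qquad [a_v,b_v]\subset[a_*,b]\quad(0\le v\le L).
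\end{equation}
Moreover, $a<L$ in the saturated case. Let $\sigma$ be the integral over $0<v<L$ of the arcsine probability measures of the intervals $[a_v,b_v]$. It is an absolutely continuous measure of mass $L$ on $[a_*,b]$, and
\begin{equation}\label{g}
g(y):=\int\log(y-u)\,d\sigma(u)=\int_0^L\log\frac{y-B(v)+R_v}2\,dv .
\end{equation}

For $\im y>0$ we measure the distance to the real line by
\begin{equation}
\eta:=\frac{\im y}s\in(0,1),\qquad\mbox{where}\quad s:=\ell+|y-b|\ge L.
\end{equation}
Note that $\eta$ depends only on the \emph{reduced parameters} $(y/L,\a/L,c)$. Given a function $f$ of $(y,L,\a,c)$ and functions $f_0,f_1,\dots$ of the reduced parameters, put
\[
f^{[M]}:=L^M\Big(f-\sum_{j<M}f_jL^{-j}\Big).
\]
We call $f$ \emph{regular} if the $f_j$ can be chosen so that $|f_M|+|f^{[M]}|\le C\eta^{-C}$ for every $M\ge0$. We call $f$ \emph{tame} if the same holds with the bound $\exp(C\eta^{-C})$. These bounds are required for all $n\ge0$, however small $\eta$ is. Sums and products of tame functions are tame. We write $f\simeq1$ if $f$ is tame with $f_0=1$.

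A \emph{unit} is a function $e^f$ with $f$ regular and $f_0=0$. Units form a group. Since $|e^f-\sum_{k<M}f^k/k!|\le|f|^Me^{|f|}$, every unit is $\simeq1$.

\begin{lem}\label{stirling}
Let $u$ be one of $y$, $y+\a$, $\nu$, $L$, $L+\a$, or let $u=\a$ under the restriction $\a\ge L\eta^2/30$. Then the following functions are units:
\[
\frac{\G(u+\frac12)}{\sqrt{2\pi}\,e^{\lambda(u)}},\qquad
\frac{\G(u+1)}{\sqrt{2\pi u}\,e^{\lambda(u)}},\qquad 1+e^{2\pi iy}.
\]
\end{lem}

\begin{proof}
We have $|u|\ge L\eta^2/30$. If $\re u<0$, then $|u|\le|y-b|\le s$, so $\sin\arg u\ge\eta$. Thus $\sec(\frac12\arg u)\le2/\eta$ in all cases. The remainder in Stirling's series for $\log\G$ is bounded by the first neglected term times a power of this secant \cite[\S5.11(ii)]{DLMF}. This settles the second function, and the duplication formula gives the first. Finally, $|\log(1+e^{2\pi iy})|\le(e^{2\pi L\eta}-1)^{-1}\le C(L\eta)^{-M}$ for every $M\ge1$.
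\end{proof}

\begin{prop}\label{outer}
For $\im y>0$, the function $\pi_nR^{1/2}e^{-g}$ is a unit, and $RG\simeq1$.
\end{prop}

\begin{proof}
Let $\ve=1/L$, and write $O_\eta(\ve^k)$ for a quantity bounded by $C\eta^{-C}\ve^k$. Put
\[
\mathsf a(u):=A(Lu)/s^2,\qquad \mathsf b(u):=[y-B(Lu)]/s,\qquad 0\le u\le2 .
\]
By (\ref{ell}), these polynomials have coefficients bounded by an absolute constant. Also $\mathsf a\ge0$, $\mathsf a(0)=0$ and $\im\mathsf b=\eta$. Set $\mathsf a_j=\mathsf a(j\ve)$, $\mathsf b_j=\mathsf b((j+\frac12)\ve)$ and $r_j=\pi_{j+1}/(s\pi_j)$.

The Jacobi matrix of (\ref{rec}) is self-adjoint by Carleman's criterion, and $G$ is the diagonal entry of index $n$ of its resolvent at $y$. Let $1/(st_j)$ be the first diagonal entry of the resolvent after the first $j$ rows and columns of the matrix have been deleted. The recurrence relation and Schur's complement formula give
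\begin{equation}\label{cf}
r_0=\mathsf b_0,\qquad r_j=\mathsf b_j-\frac{\mathsf a_j}{r_{j-1}},\qquad
t_j=\mathsf b_j-\frac{\mathsf a_{j+1}}{t_{j+1}},\qquad \frac1{sG}=r_n+t_n-\mathsf b_n .
\end{equation}
Hence, for $j\le2n$, both $r_j$ and $t_j$ have imaginary part at least $\eta$ and modulus at most $C/\eta$.

We solve
\begin{equation}\label{formal}
r(u+\tfrac\ve2,\ve)+\frac{\mathsf a(u)}{r(u-\frac\ve2,\ve)}=\mathsf b(u+\tfrac\ve2)
\end{equation}
by a formal series $r(u,\ve)=\sum r^{(k)}(u)\ve^k$, starting with $r^{(0)}=(\mathsf b+\mathsf R)/2$, where $\mathsf R(u)=R_{Lu}/s$. Here $\mathsf R^2=\mathsf b^2-4\mathsf a$ and $|\mathsf R|\ge\eta$. With $\varkappa:=\mathsf a/(r^{(0)})^2$ we have
\[
(1-|\varkappa|)\im r^{(0)}=\eta,\qquad 1-\varkappa=\mathsf R/r^{(0)} .
\]
In particular, $\im r^{(0)}\ge\eta$ and $|\varkappa|\le1-\eta/C$. Each $r^{(k)}$ is obtained from its predecessors by differentiation, polynomial operations, and division by $r^{(0)}$ and $1-\varkappa$. Thus $r^{(k)}$ and each of its derivatives are $O_\eta(1)$ on $[0,2]$. The terms of order $\ve$ in (\ref{formal}) give
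\begin{equation}\label{r1}
r^{(1)}/r^{(0)}=-\tfrac12[\log(1-\varkappa)]' .
\end{equation}

Fix $M\ge1$, and let $\wt r_j$ and $\wt t_j$ be the series $r(u,\ve)$ and $r(u,-\ve)$ at $u=(j+\frac12)\ve$, truncated after the term $\ve^M$. Suppose first that $L\ge C\eta^{-C}$ with $C$ large. Then $\wt r_j$ and $\wt t_j$ satisfy the recursions in (\ref{cf}) up to $O_\eta(\ve^{M+1})$. This includes the initial condition for $\wt r_0$, because $\mathsf a(0)=0$. Therefore
\[
r_j-\wt r_j=\frac{\mathsf a_j}{r_{j-1}\wt r_{j-1}}(r_{j-1}-\wt r_{j-1})+O_\eta(\ve^{M+1}).
\]
We have $\mathsf a_j/|\wt r_{j-1}|^2\le1-\eta/C$, while (\ref{cf}) gives $\mathsf a_j/|r_{j-1}|^2\le\im r_j/\im r_{j-1}$. A product of $k$ consecutive multipliers is thus bounded by $C\eta^{-1}(1-\eta/C)^{k/2}$. Summing, we find $r_j-\wt r_j=O_\eta(\ve^{M+1})$ for $j\le n$. The same argument, run backwards from $j=2n$, gives $t_n-\wt t_n=O_\eta(\ve^{M+1})$, since the initial error $O_\eta(1)$ is multiplied by at most $C\eta^{-1}(1-\eta/C)^{n/2}$.

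The last formula in (\ref{cf}) and Taylor's theorem at $u=1$ now give the expansion of $sG$, with leading term $1/\mathsf R(1)=s/R$. Next, apply the midpoint Euler--Maclaurin formula on $[0,1-\ve/2]$ to $\sum_{j<n}\log\wt r_j$. This expands $\sum_{j<n}\log r_j$ in powers of $\ve$, with remainder $O_\eta(\ve^M)$. By (\ref{r1}), the expansion begins with
\[
L\int_0^1\log r^{(0)}du-\tfrac12\log r^{(0)}(1)-\tfrac12\log(1-\varkappa(1))=g-\tfrac12\log R-n\log s .
\]
Since $\pi_n=s^n\prod_{j<n}r_j$, this is the required expansion.

In the remaining range $L<C\eta^{-C}$, the quantities $sG$, $\sum_{j<n}\log r_j$ and all terms of their expansions are $O_\eta(1)$. In this range $O_\eta(1)$ is also $O_\eta(\ve^M)$, which completes the proof.
\end{proof}

\section{Auxiliary functions}

For $\im y>0$, define
\begin{equation}\label{phi}
\phi(y):=\tfrac12\big[\lambda(y)-\lambda(y+\a)+\lambda(L)+\lambda(L+\a)-\nu\log c-(2L+\a)\log(1-c)\big]-g(y)
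\end{equation}
and $\wt\phi(y):=-\phi(y)-i\pi L$. Both are homogeneous of degree one in $(y,L,\a)$. Values on the real line are limits from above. We also put
\begin{equation}
N(y):=y+c(y+\a)-(1-c)L,\qquad h:=\pi\im y,\qquad d:=L\eta^2/9,\qquad d_*:=s\eta^2/9,
\end{equation}
so that $d\le d_*\le h/9$.

\begin{prop}\label{prop-phi}
{\rm(i)} The density of $\sigma$ is $1$ on $(a_*,a)$, and on $(a,b)$ it is
\[
\frac1\pi\arccos\frac{N(y)}{2\sqrt{cy(y+\a)}}\in(0,1).
\]
{\rm(ii)} We have $\re\phi=0$ on $[a,b]$ and $\phi>0$ on $(b,\infty)$. In the saturated case $\re\phi<0$ on $(-\infty,a)$, and in the void case $\re\phi>0$ on $[0,a)$.

\noindent{\rm(iii)} $\im\wt\phi$ equals $-\pi\sigma([0,y])$ for $y\ge0$ and $\frac\pi2\min(|y|,\a)$ for $y\le0$. It is at most $\pi\a/2$ for $\im y>0$.

\noindent{\rm(iv)} If $\im y>0$, $u$ is real and $\vt=\arg(y-u)$, then
\begin{equation}\label{slant}
\im\{e^{-i\vt}[\phi(y)-\phi(u)]\}\ge d,\qquad
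\im\{e^{-i\vt}[i\pi(y-u)-\phi(y)+\phi(u)]\}\ge d_* .
\end{equation}
In particular,
\begin{equation}\label{vert}
d\le\re\phi(\re y)-\re\phi(y)\le h-d_* .
\end{equation}
\end{prop}

\begin{proof}
Up to a real constant,
\begin{equation}\label{pot}
\phi(y)=-\frac y2\log c-\frac12\int_0^\a\log(y+u)\,du-\int\log(y-u)\,d\sigma(u),
\end{equation}
which proves (iii). Let $N_v$ denote $N$ with $L$ replaced by $v$. The identity
\begin{equation}\label{NR}
N_v^2-(1-c)^2R_v^2=4cy(y+\a)
\end{equation}
implies $\partial_v\log[N_v+(1-c)R_v]=-1/R_v$. Since $g'=\int_0^Ldv/R_v$ and $N_0+(1-c)R_0=2y$, we obtain
\begin{equation}\label{dphi}
e^{\phi'(y)}=\frac{N+(1-c)R}{2\sqrt{cy}\sqrt{y+\a}} .
\end{equation}
Hence $\phi$ is continuous up to the real line, $\phi'(b)=0$, $\phi'>0$ on $(b,\infty)$, and $\phi'\in i(0,\pi)$ on $(a,b)$.

Regard $L$ for a moment as a continuous variable. The derivative $\partial_L\phi=\frac12\log A(L)-\log\frac{y-B(L)+R}2$ also vanishes at $y=b$, so $\phi(b)$ does not depend on $L$. As $L\to0$ we have $b\to c\a/(1-c)$, and (\ref{phi}) gives $\phi(b)=0$.

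The increasing function $N$ has $N(0)=c(L+\a)-L$, and by (\ref{NR}) it has no zero in $(0,a]$. Thus $N<0$ on $(-\infty,a)$ in the saturated case, and $N>0$ on $[0,a]$ in the void case. As $R<0$ for $y<a$, formulas (\ref{NR}) and (\ref{dphi}) show that $\re\phi'$ is respectively positive and negative on these intervals. In the saturated case they also show that $\im\phi'=\pi$ on $(0,a)$. The density of $\sigma$ is $\im\phi'/\pi$ for $y>0$, so (i) and (ii) follow.

By (\ref{pot}) and (i), $\im\phi'$ is the Poisson integral of a function with values in $[0,\pi]$ which vanishes on $(b,\infty)$. Consequently, for $\im t>0$,
\[
\im\phi'(t)\ge\frac{L\im t}{(\ell+|t-b|)^2},\qquad \pi-\im\phi'(t)\ge\pi-\arg(t-b)\ge\frac{\im t}{|t-b|}.
\]
The left sides in (\ref{slant}) are the arc-length integrals of $\im\phi'$ and $\pi-\im\phi'$ over the segment $[u,y]$. On its final part of length $\frac12\im y$ we have $\im t\ge\frac12\im y$ and $\ell+|t-b|\le\frac32s$. This gives (\ref{slant}), and the choice $u=\re y$ gives (\ref{vert}).
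\end{proof}

We next construct the argument of the Bessel function. The function $T=\omega-\tanh\omega$ maps the half-strip $\re\omega>0$, $0<\im\omega<\pi$ conformally onto
\[
\{\re T<0\}\cup\{\re T\ge0,\ 0<\im T<\pi\}.
\]
This is a Schwarz--Christoffel map in the variable $\cosh\omega$; cf. \cite[Chapter 11]{Ol97}. Each horizontal side is mapped onto itself. The segments $i(0,\frac\pi2)$ and $i(\frac\pi2,\pi)$ are mapped onto $i(-\infty,0)$ and $i(\pi,\infty)$. By the rule $\omega(T+i\pi)=\omega(T)+i\pi$ for $\re T>0$, the inverse extends to
\[
\Pi:=\C\setminus\big(i(-\infty,0]\cup i[\pi,\infty)\big),
\]
with $\re\omega>0$ throughout. Taking $\omega=\omega(\phi(y)/\nu)$, we define
\begin{equation}\label{rho}
\log\rho:=\log(2\nu)-\omega-\log(1+e^{-2\omega}),\qquad \log Z:=\log\nu+\log\tanh\omega,\qquad \Lambda:=Z^{1/2}R^{-1/2}.
\end{equation}
Thus $\rho=\nu/\cosh\omega$ and $Z^2=\nu^2-\rho^2$.

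\begin{prop}\label{prop-rho}
Let $\im y>0$ and $\re y>a_*$. The ray $\phi(y)+i[0,\infty)$ lies in $\nu\Pi$. Its distance from $0$ is at least $d$, and its distance from the other points of $i\pi\nu\mathbb Z$ is at least $d_*$. The functions $\log\rho$ and $\log\Lambda$ extend analytically to the half-plane $\re y>a_*$, and are real for real $y$.
\end{prop}

\begin{proof}
Consider first the cut $-i\nu[0,\infty)$. If $\re y\le b$, the ray has real part at most $-d$ by (\ref{vert}), while $\re(-i\nu r)=r\im y$. If $\re y>b$, take $u=b$ in (\ref{slant}), so that $0<\arg\nu<\vt<\pi/2$. The linear function $\im(e^{-i\vt}\,\cdot\,)$ is then at least $d$ on the ray, and at most $-r\im y$ at $-i\nu r$ for $r\ge0$.

Now consider the cut $i\nu[\pi,\infty)$. If $\re y\ge a$, the ray has real part at least $d_*-h$, and the cut has real part at most $-h$. If $\re y<a$, we are in the saturated case and $\phi(a)=i\pi(a-L)$. Take $u=a$ in (\ref{slant}); both $\vt$ and $\arg\nu$ lie in $(\frac\pi2,\pi)$. Then $\im[e^{-i\vt}(\,\cdot-i\pi\nu)]$ is at most $-d_*$ on the ray and nonnegative on the cut. This proves the assertions about the ray, and shows that (\ref{rho}) makes sense.

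Let $y$ tend to a real point $y_1>a_*$, and put $T=\phi/\nu$. If $y_1>b$, the limits of $T$ and $\omega$ are positive. If $y_1<a$, they lie in $i\pi+(0,\infty)$. If $a<y_1<b$, then $-\im\phi(y_1)=\pi\sigma([y_1,b])>\pi\max(0,L-y_1)$. Together with $-h<\re\phi<0$, this gives $\re T<0$ for $y$ near $y_1$. Hence the limit of $\omega$ lies in $i(0,\frac\pi2)$ if $y_1>L$, lies in $i(\frac\pi2,\pi)$ if $y_1<L$, and equals $i\pi/2$ if $y_1=L$.

For $y_1\notin\{a,L,b\}$, it follows from (\ref{rho}) that $\log\rho$ has a real limit and that $\arg Z-\arg R\to0$. By reflection, $\log\rho$ and $\log\Lambda$ are single-valued and analytic in the half-plane, except possibly at these three points. Near $a$ and $b$, $\rho$ is bounded because $\omega$ tends to $i\pi$ and $0$. Near $L$ it is bounded because $\rho\sinh\omega=\nu\omega-\phi$. So $\rho$ and $\Lambda^4=(\nu^2-\rho^2)/R^2$ are meromorphic. A meromorphic function with a single-valued logarithm in a punctured disc has neither a zero nor a pole at the centre. The singularities are therefore removable.
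\end{proof}

We turn to the argument of the Kummer function. Put
\[
X:=y+\frac\a2,\qquad \xi_*:=-i\pi y,\qquad \wt Z:=\sqrt{\z^2-4X\z+\a^2}.
\]
The zeros of $\wt Z^2$ are $\z_\pm=(\sqrt{y+\a}\pm\sqrt y)^2$. For $\im y>0$, only $\z_+$ lies in the open upper half-plane. For $\z>0$ and $\im y>0$, define
\begin{equation}\label{Xi}
\Xi(\z,y):=\frac{\wt Z}2+y\log\frac{\a-\z+\wt Z}{2\sqrt{y\z}}-(y+\a)\log\frac{\a+\z+\wt Z}{2\sqrt{(y+\a)\z}} .
\end{equation}
Both fractions under the logarithms lie in the lower half-plane. Differentiation shows that $\partial_\z\Xi=\wt Z/(2\z)$, and that $\partial_y\Xi$ is the first logarithm minus the second. Moreover,
\begin{align}
\Xi&=\tfrac12\z-X\log\z+\kappa+O(1/\z)&&(\z\to\infty),\label{Xiinf}\\
\Xi&=\tfrac12\a\log\z-\lambda(\a)+\tfrac12[\lambda(y+\a)-\lambda(y)]+O(\z)&&(\z\to0,\ \a>0),\label{Xi0}
\end{align}
where $\kappa:=\frac12[\lambda(y)+\lambda(y+\a)]-i\pi y$.

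For positive $y$ we have $\Xi(\z_-,y)=0$ and $\Xi(\z_+,y)=\xi_*$. The second equality persists for $\im y>0$ if $\Xi$ is continued to $\z_+$ within the upper half-plane. Indeed, at $\z_+$ the two logarithms are integer multiples of $i\pi$ which depend continuously on $y$.

Let $\Omega_y$ be the $\xi$-plane cut along the three rays
\[
-i[0,\infty),\qquad i\pi\a+i[0,\infty),\qquad \xi_*+i[0,\infty).
\]
If $\a=0$, we keep only the part with $\re\xi>0$.

\begin{lem}\label{surface}
For $\im y>0$, the curve $\Xi((0,\infty),y)$ lies in $\Omega_y$. There is a function $\tau(\xi,y)$, jointly analytic for $\xi\in\Omega_y$, such that $\tau(\Xi(\z,y),y)=\frac12\log\z$ for $\z>0$.
\end{lem}

\begin{proof}
We build the flat surface of the quadratic differential $\wt Z^2d\z^2/(4\z^2)$ by gluing; see \cite{St84} for background. Take the strip $S=\{0\le\re\xi\le h\}$, two copies $H_1,H_2$ of $\{\re\xi\ge h\}$, and, if $\a>0$, the half-cylinder $\mathcal C=\{\re\xi\le0\}/i\pi\a\mathbb Z$. For $v\ge0$, identify
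\begin{itemize}
\item $\xi_*-iv\in S$ with the same point of $H_1$, and $\xi_*+iv\in S$ with the same point of $H_2$;
\item $\xi_*+iv\in H_1$ with $\xi_*-iv\in H_2$;
\item $-iv\in S$ with $i\pi\a+iv\in S$, and the segment $[0,i\pi\a]\subset S$ with $\partial\mathcal C$.
\end{itemize}
The transition maps have the form $\xi\mapsto\pm\xi+{\rm const}$, so we obtain a Riemann surface carrying the differential $d\xi^2$. There are two cone points. The point $\xi_*$ has angle $3\pi$ and is a simple zero. The point $0\sim i\pi\a$ is a simple zero if $\a>0$, and a simple pole if $\a=0$. The end of $\mathcal C$ is a double pole, with local coordinate $e^{2\xi/\a}$.

The remaining end consists of $H_1$, $H_2$, the upper part of $S$ and the lower part of $S$, in this cyclic order. On one circuit $\xi$ winds once around the origin and returns as $\xi+2\xi_*-i\pi\a=\xi-2\pi iX$. Hence the solution $z\sim2\xi$ of $\xi=\frac12z-X\log z$ is single-valued there, and $1/z$ is a local coordinate. This end is a pole of order four.

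The orders of the zeros and poles add up to $-4$, so the completed surface is a sphere. Choose a global coordinate $\z$ with $\z\sim z$ at the pole of order four and $\z=0$ at the other pole. The residues of $d\xi$ then force $d\xi^2=\wt Z^2d\z^2/(4\z^2)$. At infinity, $\z\sim2\xi$ in $H_1$ and in the lower part of $S$, while $\z\sim-2\xi$ in $H_2$.

For real $\z\ne0$ we have $\im\wt Z^2\ne0$, so both real half-axes are transverse to the vertical lines of the surface. Followed from $\z=0$, each therefore has $\re\xi$ strictly increasing to infinity. It passes through $\mathcal C$ (if $\a>0$), crosses $S$ once, and stays in one half-plane. The positive axis ends in $H_1$ and the negative axis in $H_2$. Thus the positive axis lifts to a curve in $\Omega_y$, on which $\xi-\Xi$ is constant.

This curve leaves $S$ below $\xi_*$. The vertical segment from the exit point to $\xi_*$ starts on the left of the curve and meets neither half-axis again. Its image therefore lies in the upper half of the $\z$-plane and ends at $\z_+$. Since $\Xi(\z_+,y)=\xi_*$, the constant is zero.

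We may now take $\tau=\frac12\log\z$ on the simply connected domain $\Omega_y$. It solves $d\tau/d\xi=1/\wt Z$ with $\tau=0$ at $\xi=\Xi(1,y)$, and so it depends analytically on $y$.
\end{proof}

We continue $\log\wt Z$ from the positive $\z$-axis to $\Omega_y$, and define
\begin{equation}\label{zeta}
\log\z(y):=2\tau(\wt\phi(y),y),\qquad \wt R:=\sqrt{a-y}\sqrt{b-y}=e^{-i\pi}R,\qquad \wt\Lambda:=\wt Z^{1/2}\wt R^{-1/2},
\end{equation}
where $\wt Z$ is evaluated at $\xi=\wt\phi(y)$.

\begin{prop}\label{prop-zeta}
Let $\im y>0$ and $\re y<b$. Then

{\rm(a)} the rays $\wt\phi(y)-i[0,\infty)$ and $\xi_*+i[0,\infty)$ are at distance at least $d$;

{\rm(b)} either $\re\wt\phi(y)\ge d/2$, or $d/2\le\im\wt\phi(y)\le\pi\a/2$.

\noindent In particular, $\wt\phi(y)\in\Omega_y$. The functions $\log\z$ and $\log\wt\Lambda$ extend analytically to the half-plane $\re y<b$, and are real for real $y$.
\end{prop}

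\begin{proof}
If $\re\wt\phi(\re y)\le0$, then (a) follows from (\ref{vert}). Otherwise Proposition \ref{prop-phi} provides a real $u>\re y$ with $\wt\phi(u)+i\pi u\in-i[0,\infty)$. In the saturated case take $u=a$, and in the void case take a zero of $\re\wt\phi$ in $(\re y,0)$. Then
\[
\wt\phi(y)-\xi_*=[\wt\phi(u)+i\pi u]+[i\pi(y-u)-\phi(y)+\phi(u)].
\]
Since $\vt>\pi/2$, we have $\im(-ie^{-i\vt})>0$, and (a) follows from the second inequality in (\ref{slant}).

If $\re\wt\phi(\re y)\ge0$, then (b) follows from (\ref{vert}). Otherwise we are in the void case, $\re y<a$ and $\wt\phi(a)=0$. The first inequality in (\ref{slant}) with $u=a$ reads $|\cos\vt|\im\wt\phi+\sin\vt\re\wt\phi\ge d$. Together with Proposition \ref{prop-phi}(iii), this gives (b).

Let $y_1<b$ be real and different from $-\a$, $0$ and $a$. If $y_1>0$, the curve $\Xi((0,\infty),y_1)$ runs along the negative axis to $0$, down to $-i\pi y_1$, and then horizontally to the right. If $y_1<0$, it is the line $\im\xi=\frac\pi2\min(|y_1|,\a)$. For $\a=0$, both curves start at $0$. By Proposition \ref{prop-phi}, $\wt\phi(y_1)=\Xi(\z_1,y_1)$ for some $\z_1>0$ with $\wt Z\ne0$. Here $\arg\wt Z$ is $0$ if $y_1<a$, and $-\pi/2$ if $y_1>a$.

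We claim that, for $y$ near $y_1$ with $\im y>0$, the segment from $\Xi(\z_1,y)$ to $\wt\phi(y)$ lies in $\Omega_y$. If $y_1<a$, this holds because $\wt\phi(y_1)$ is off the limiting cuts. If $y_1>a$, both endpoints lie in the strip $0<\re\xi<h$. For $\wt\phi(y)$ this is (\ref{vert}). For $\Xi(\z_1,y)$ it holds because $\re\Xi=0$ for real $y$ near $y_1$, and at $y_1$
\[
\im\partial_y\Xi=\arg(\a-\z_1+\wt Z)-\arg(\a+\z_1+\wt Z)\in(-\pi,0).
\]
By the claim, $\z(y)$ is given by the local inverse of $\Xi$ at $(\z_1,y_1)$. Hence $\log\z(y)\to\log\z_1$ and $\arg\wt Z-\arg\wt R\to0$ as $y\to y_1$, and both functions extend by reflection.

Near the three excluded points $\z(y)$ is bounded. Indeed, its flat distance from $\{\z_+,\z_-\}$ is at most $|\wt\phi|+|\xi_*|$, and $|d\xi|\ge\frac14|d\z|$ for large $\z$. The singularities are then removable, exactly as in Proposition \ref{prop-rho}.
\end{proof}

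\section{Construction of the two parametrices}

For the right half-plane $\re y>a_*$, we regard $\rho=e^\tau$ as a variable and set
\begin{equation}\label{right}
\begin{gathered}
V_1:=J_\nu(\rho),\qquad V_2:=J_{-\nu}(\rho),\qquad \Delta:=\frac{\sin\pi\nu}\pi,\qquad \mu:=y-a_*,\\
u_1:=\sqrt w\,p_n,\qquad u_2:=\frac{\Delta\,q_n}{\sqrt w},\qquad E:=\frac{e^{-\phi}}{\sqrt{2\pi}} .
\end{gathered}
\end{equation}
Here $\sqrt w$ is the analytic root which is positive for real $x$. For the left half-plane $\re y<b$, we put $\z=e^{2\tau}$ and set
\begin{equation}\label{left}
\begin{gathered}
V_1:=\mathcal M(\z):=\frac{\z^{\a/2}e^{-\z/2}}{\G(\b)}\,{}_1F_1(-x;\b;\z),\qquad V_2:=\z^{\a/2}e^{-\z/2}U(-x,\b,\z),\\
\Delta:=\frac1{\G(-x)},\qquad \mu:=b-y,\qquad E:=\frac{e^{\wt\phi+[\lambda(y)-\lambda(y+\a)]/2}}{\sqrt{2\pi}},\\
u_1:=(-1)^nc^{x/2}p_n,\qquad u_2:=(-1)^{n+1}c^{-x/2}\Delta\,q_n ,
\end{gathered}
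\end{equation}
where $U$ is Kummer's second solution. To treat both half-planes at once, we drop the tildes on $\wt Z$, $\wt R$ and $\wt\Lambda$ in this section. A dot denotes $\partial/\partial\tau$ at fixed $x$. By \cite[\S\S10.2, 10.5, 13.2]{DLMF},
\begin{equation}\label{ode}
\ddot V_j=Z^2V_j,\qquad \dot V_1V_2-V_1\dot V_2=2\Delta .
\end{equation}

In either half-plane the zeros of $\Delta$ are simple and lie at the integers $x=k\ge0$, so $u_2$ is analytic. At such a point,
\begin{equation}\label{res}
V_2=\chi_kV_1\quad\mbox{for all }\tau,\qquad\mbox{and}\qquad u_2=\chi_ku_1,
\end{equation}
where $\chi_k=(-1)^{k-n}$ in (\ref{right}) and $\chi_k=(-1)^k\G(k+\b)$ in (\ref{left}). The first relation is classical, and the second holds because $q_n$ has residue $p_n(k)w(k)$ at $k$. In other words, the parametrices satisfy exactly the residue condition of the discrete interpolation problem in \cite{BKMM07,WW11}.

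Let $\xi$ be a primitive of $Z\,d\tau$. Given a branch of the inverse function $\tau(\xi)$, let $D(\xi)$ be the radius of the largest disc about $\xi$ to which it extends analytically. The next lemma bounds the Liouville--Green error in terms of $D$ alone. A similar use of univalence to bound a Schwarzian derivative appears in \cite{Dumas}.

\begin{lem}\label{LG}
Let $\mathcal L$ be a polygonal path from infinity to $\xi_0$ which scales linearly with $(y,L,\a)$. Suppose that $\tau$ is analytic along $\mathcal L$, that $\pm\re\xi$ is nondecreasing on it, and that
\begin{equation}\label{LGhyp}
\sup_{\mathcal L}\frac1D+\int_{\mathcal L}\frac{|d\xi|}{D^2}\le\epsilon:=\frac C{L\eta^3}.
\end{equation}
If $\ddot V=Z^2V$ and $Z^{1/2}e^{\mp\xi}V\to1$ at the infinite end of $\mathcal L$, then at $\xi_0$
\[
Z^{1/2}e^{\mp\xi}V\simeq1\qquad\mbox{and}\qquad \pm Z^{-1/2}e^{\mp\xi}\dot V\simeq1 .
\]
\end{lem}

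\begin{proof}
The function $\tau(\xi)$ is univalent on any disc where it is analytic. Otherwise some segment would be mapped onto a simple loop with at most one corner, along which $Z^2d\tau^2$ has constant argument. In the positive direction the tangent turns through at least $\pi$, so $\arg Z^2$ would decrease. This contradicts the argument principle, because $Z^2$ is entire in $\tau$.

For a univalent function on a disc of radius $D$, the inequalities of Bieberbach and of Kraus and Nehari \cite{Ne49} state that $|\tau''/\tau'|\le4/D$ and $|\{\tau,\xi\}|\le6/D^2$ at the centre. Now $W=Z^{1/2}V$ satisfies $W''=(1+\psi)W$ with $\psi=-\frac12\{\tau,\xi\}$. Cauchy's estimates give $|\psi^{(k)}|\le CD^{-k-2}$.

Put $F_0=1$ and $F_{j+1}=-\frac12F_j'+\frac12\int_\infty^\xi\psi F_j\,d\xi$, with integration along $\mathcal L$. Induction gives $|F_j|\le C\epsilon^j$, and $|F_j^{(k)}|\le C\epsilon^{j+k-2}D^{-2}$ for $j,k\ge1$. Hence the variation $\mathcal V(F_j)$ along $\mathcal L$ is at most $C\epsilon^j$. By Olver's theorem \cite[Chapter 10, Theorem 3.1]{Ol97}, for each $M\ge1$ there is a solution
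\[
W_M=e^{\pm\xi}\sum_{j<M}(\pm1)^jF_j+\mathcal E_M,\qquad
|\mathcal E_M|,\ |\mathcal E_M'|\le2|e^{\pm\xi}|\,e^{2\mathcal V(F_1)}\,\mathcal V(F_M),
\]
where the variations are taken from infinity to $\xi$.

At the infinite end $W-W_M=o(e^{\pm\xi})$, and by the differential equation the same is true of its derivative. Since $e^{\pm\xi}$ is bounded on $\mathcal L$, the Wronskian of $W$ and $W_M$ vanishes, and so $W=W_M$. By scaling, $L^jF_j(\xi_0)$ depends only on the reduced parameters. This proves the first assertion. The second follows from $Z^{-1/2}\dot V=W'+\frac12(\tau''/\tau')W$.
\end{proof}

We now insert $\rho=\rho(y)$ in (\ref{right}) and $\z=\z(y)$ in (\ref{left}). For $\im y>0$, define $K_j,P_j,Q_j$ by
\begin{equation}\label{KPQ}
\begin{aligned}
u_1&=R^{-1/2}EK_1,& V_1&=Z^{-1/2}EP_1,& \dot V_1&=Z^{1/2}EQ_1,\\
u_2&=\Delta R^{-1/2}E^{-1}K_2,\quad& V_2&=\Delta Z^{-1/2}E^{-1}P_2,\quad& \dot V_2&=-\Delta Z^{1/2}E^{-1}Q_2 .
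\end{aligned}
\end{equation}

\begin{lem}\label{match}
In the upper part of either half-plane, each of $K_1,K_2,P_1,P_2,Q_1,Q_2$ is $\simeq1$.
\end{lem}

\begin{proof}
By Proposition \ref{outer}, Lemma \ref{stirling} and (\ref{phi}), $K_1$ is a unit. Since $K_1K_2=\sqrt{y-a}\sqrt{y-b}\,G$ in both half-planes, we also have $K_2\simeq1$. For the other four functions we distinguish three cases.

\medskip
Case I: the right half-plane. Take $\xi=-\nu(\omega-\tanh\omega)$, and let $\mathcal L$ be the vertical ray $-\phi(y)-iv$, $v\ge0$. Both signs are allowed in Lemma \ref{LG}. The metric $|Z\,d\tau|$ is complete on the $\tau$-plane, so continuation of $\tau$ can stop only at a zero of $Z$. There $\sinh\omega=0$ and $\xi\in i\pi\nu\mathbb Z$. Hence $D$ is at least the distance to this set.

Let $\theta=\arg\nu$. The distance to the line $i\nu\mathbb R$ has the form $|v-v_0|\sin\theta$. By Proposition \ref{prop-rho}, we have $D\ge d$ on $\mathcal L$ and
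\[
\int_{\mathcal L}\frac{|d\xi|}{D^2}\le\int_{\mathcal L}\frac{|d\xi|}{|\xi|^2}+\int_{-\infty}^\infty\frac{dv}{\max(d_*,|v-v_0|\sin\theta)^2}\le\frac\pi d+\frac4{d_*\sin\theta}.
\]
By (\ref{ell}), $|\nu|\le s+b\le2s^2/L$, so $d_*\sin\theta\ge L\eta^3/18$. Thus (\ref{LGhyp}) holds. At the infinite end, $\re\omega\to\infty$ and $\rho\to0$, and
\[
Z^{1/2}e^{-\xi}V_1\to\frac{\nu^{1/2}e^{\lambda(\nu)}}{\G(1+\nu)},\qquad
Z^{1/2}e^{\xi}V_2\to\frac{\nu^{1/2}e^{-\lambda(\nu)}}{\G(1-\nu)}=\Delta\,\frac{\G(1+\nu)}{\nu^{1/2}e^{\lambda(\nu)}} .
\]
Lemmas \ref{stirling} and \ref{LG} give the assertion.

\medskip
Case II: the left half-plane, with $\re\wt\phi\ge d/2$. Follow a straight line on the surface of Lemma \ref{surface}, starting from a point of $S$ or $H_1$. Once it enters $\mathcal C$, $H_1$ or $H_2$ through the boundary, it stays there. It can cross the identification $-iv\sim i\pi\a+iv$ at most once. Therefore, for $\xi\in\Omega_y$ with $\re\xi>0$,
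\begin{equation}\label{four}
D(\xi)\ge\operatorname{dist}\big(\xi,\{0,\ i\pi\a,\ \xi_*,\ i\pi\a-\xi_*\}\big).
\end{equation}
By Proposition \ref{prop-zeta}(a), the ray $\mathcal L=\wt\phi-i[0,\infty)$ has distance at least $d/2$ from these four points. So (\ref{LGhyp}) holds.

At the infinite end, $\z\to\infty$ with $\arg\z\to-\pi/2$, and (\ref{Xiinf}) applies. Introduce the third solution $V_3:=e^{i\pi(x+\b)}\z^{\a/2}e^{\z/2}U(x+\b,\b,e^{i\pi}\z)$. Since $U(t,\b,z)\sim z^{-t}$ for $|\arg z|\le\pi$, we have
\[
Z^{1/2}e^{\xi}V_2\to e^{\kappa},\qquad Z^{1/2}e^{-\xi}V_3\to e^{-\kappa}.
\]
The connection formula \cite[(13.2.41)]{DLMF} and the reflection formula give
\[
V_1=\Delta V_3+\frac{e^{i\pi x}}{\G(x+\b)}V_2,\qquad \Delta=\frac{\G(y+\frac12)}{2\pi}\,e^{-i\pi y}(1+e^{2\pi iy}).
\]
By Lemmas \ref{stirling} and \ref{LG}, $P_2\simeq1$ and $Q_2\simeq1$. Likewise, each of $P_1$ and $Q_1$ is the sum of a function $\simeq1$ and a tame multiple of $e^{-2\wt\phi}$. Since $|e^{-2\wt\phi}|\le e^{-d}\le C(L\eta^2)^{-M}$ for every $M$, both are $\simeq1$.

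\medskip
Case III: the left half-plane, with $\re\wt\phi<d/2$. By Proposition \ref{prop-zeta}(b), $d/2\le\im\wt\phi\le\pi\a/2$. In particular, $\a\ge L\eta^2/30$. On the half-line $\im\xi=\im\wt\phi$, $\re\xi\le d/2$, we have
\[
D\ge\max(d/2,|\re\xi|).
\]
For $\re\xi>0$ this follows from (\ref{four}). For $\re\xi\le0$ it holds because a straight line from $\mathcal C$ can meet a cone point only on $i\pi\a\mathbb Z$ or on $\re\xi=h$.

For $V_2$, let $\mathcal L$ come up the line $\re\xi=d/2$ and then run left to $\wt\phi$. Condition (\ref{LGhyp}) holds, and the limit at infinity is the same as in Case II. For $V_1$, let $\mathcal L$ be the horizontal ray from $-\infty$ to $\wt\phi$. Again (\ref{LGhyp}) holds, and by (\ref{Xi0})
\[
Z^{1/2}e^{-\xi}V_1\to\frac{\a^{1/2}e^{\lambda(\a)}}{\G(\a+1)}\,e^{[\lambda(y)-\lambda(y+\a)]/2}.
\]
Lemmas \ref{stirling} and \ref{LG} complete the proof.
\end{proof}

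To cross the real line, we use the following case of Levinson's $\log\log$ theorem \cite[Section VII.D.7]{Ko88}: \emph{if $F$ is analytic in $|z|<1$ and $|F(z)|\le\exp(k|\im z|^{-k})$ for nonreal $z$, then $|F|$ is bounded on $|z|\le\frac12$ by a constant depending only on $k$.}

\begin{lem}\label{cross}
Suppose that, for all $n,\b,c$, the function $f$ is analytic in the half-plane $\re\mu>0$ and real for real $y$. Suppose also that $f$ is tame in the upper part of this half-plane. Then its coefficients $f_j$ extend analytically to the half-plane, and for every $M\ge0$ and $\delta>0$,
\[
|f_M|+|f^{[M]}|\le C_{M,\delta}\qquad\mbox{for}\quad\re\mu\ge\delta\ell,
\]
where $C_{M,\delta}$ is independent of $n,x,\b,c$.
\end{lem}

\begin{proof}
Assume inductively that $f_0,\dots,f_{M-1}$ have been extended and are real for real $y$. Then $f^{[M]}$ is analytic, and by symmetry it satisfies the same bound on both sides of the real line. Note that $s\le2\ell+|\mu|$.

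Let $y_1$ be real with $\mu(y_1)\ge\delta\ell$. On the disc $y=y_1+\frac12\mu(y_1)z$, $|z|<1$, we have $|\im y|/s\ge|\im z|/C_\delta$. Levinson's theorem therefore bounds $f^{[M]}$ for $|y-y_1|\le\frac14\mu(y_1)$. At the other points with $\re y=y_1$ we have $|\im y|/s\ge1/C_\delta$, and tameness itself gives the bound.

Now let $n\to\infty$ with $\a/L$ and $c$ fixed. As functions of $y/L$, the $f^{[M]}$ are locally uniformly bounded in a fixed half-plane. They converge to $f_M$ off the real line, because $f^{[M]}-f_M=f^{[M+1]}/L$. By Vitali's theorem, $f_M$ extends analytically, is real for real $y$, and obeys the same bound.
\end{proof}

\section{Main results}

Recall that $y=x+\frac12$, $L=n+\frac12$ and $\a=\b-1$, and that $a$, $b$, $a_*$ and $\ell=b-a_*$ are defined in Section 2. The functions $\rho(y)$ and $\z(y)$ in Propositions \ref{prop-rho} and \ref{prop-zeta} are the analytic continuations from $a<y<b$ of the solutions $\rho>|\nu|$ and $\z\in(\z_-,\z_+)$ of
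\begin{equation}
\sqrt{\rho^2-\nu^2}-\nu\arccos\frac\nu\rho=\pi\sigma([y,b]),\qquad
\int_{\z_-}^{\z}\frac{\sqrt{4yt-(t-\a)^2}}{2t}\,dt=\pi\sigma([0,y]).
\end{equation}
The amplitudes are the analytic roots
\begin{equation}
\Lambda=\left[\frac{\nu^2-\rho^2}{(y-a)(y-b)}\right]^{1/4},\qquad
\wt\Lambda=\left[\frac{(\z-\a)^2-4y\z}{(y-a)(y-b)}\right]^{1/4},
\end{equation}
which are positive for real $y$. The Kummer function $\mathcal M$ is given in (\ref{left}). Powers of $\rho$ and $\z$ are formed with the logarithms that are real for real $y$.

\begin{thm}\label{main}
Let $n\ge0$, $\b\ge1$ and $0<c<1$. For $\re y>a_*$, we have
\begin{equation}\label{bessel}
\pi_n(x)=\frac1{\gamma_n\sqrt{w(x)}}\left\{\Lambda\,J_{x-n}(\rho)\,\mathcal A+\frac{\rho\,J_{x-n}'(\rho)}{\Lambda\,(y-a_*)}\,\mathcal B\right\},
\end{equation}
and for $\re y<b$, we have
\begin{equation}\label{kummer}
\pi_n(x)=\frac{(-1)^n}{\gamma_n\,c^{x/2}}\left\{\wt\Lambda\,\mathcal M(\z)\,\wt{\mathcal A}+\frac{2\z\,\mathcal M'(\z)}{\wt\Lambda\,(b-y)}\,\wt{\mathcal B}\right\},
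\end{equation}
where $\mathcal A,\mathcal B$ and $\wt{\mathcal A},\wt{\mathcal B}$ are analytic in the respective half-planes. There are functions $\mathcal A_j,\mathcal B_j$ of $(y/L,\a/L,c)$, analytic in $y$, such that for every $M\ge1$ and $\delta>0$,
\begin{equation}\label{exp}
\bigg|\mathcal A-1-\sum_{j=1}^{M-1}\frac{\mathcal A_j}{L^j}\bigg|+\bigg|\mathcal B-\sum_{j=1}^{M-1}\frac{\mathcal B_j}{L^j}\bigg|\le\frac{C_{M,\delta}}{L^M},\qquad |\mathcal A_M|+|\mathcal B_M|\le C_{M,\delta},
\end{equation}
whenever $\re y\ge a_*+\delta\ell$. The same statement holds for $\wt{\mathcal A}$ and $\wt{\mathcal B}$ whenever $\re y\le b-\delta\ell$. The constant $C_{M,\delta}$ depends only on $M$ and $\delta$. For $\delta\le\frac12$, the two regions cover the complex plane.
\end{thm}

\begin{proof}
We use the common notation of Section 4. Define $\mathcal A$ and $\mathcal B$ by the two linear equations
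\begin{equation}\label{system}
u_j=\Lambda V_j\,\mathcal A+\frac{\dot V_j}{\Lambda\mu}\,\mathcal B,\qquad j=1,2 .
\end{equation}
The equation with $j=1$ is (\ref{bessel}) or (\ref{kummer}). By (\ref{ode}),
\[
\mathcal A=\frac{u_2\dot V_1-u_1\dot V_2}{2\Delta\Lambda},\qquad \mathcal B=\Lambda\mu\,\frac{u_1V_2-u_2V_1}{2\Delta}.
\]
By (\ref{res}), both numerators vanish at the zeros of $\Delta$. In view of Propositions \ref{prop-rho} and \ref{prop-zeta}, $\mathcal A$ and $\mathcal B$ are therefore analytic in the whole half-plane and real for real $y$. By continuity, (\ref{system}) holds at the zeros of $\Delta$ as well.

For $\im y>0$, substitution of (\ref{KPQ}) gives
\begin{equation}\label{AB}
\mathcal A=\frac12(K_1Q_2+K_2Q_1),\qquad \mathcal B=\frac\mu{2R}(K_1P_2-K_2P_1).
\end{equation}
The factor $\mu/R$ depends only on the reduced parameters, and $|\mu/R|\le s/\im y=1/\eta$. By Lemma \ref{match}, $\mathcal A$ and $\mathcal B$ are tame, with leading coefficients $1$ and $0$. Lemma \ref{cross} now yields (\ref{exp}).
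\end{proof}

\begin{rem}
The coefficients $\mathcal A_j$ and $\mathcal B_j$ are obtained by inserting into (\ref{AB}) the Stirling series and the series from Proposition \ref{outer} and Lemma \ref{LG}. We have not computed numerical values for $C_{M,\delta}$. As in \cite{WW11}, the range $0<\b<1$ is reached only through a contiguous relation, for instance $m_n(x;\b,c)=m_n(x;\b+1,c)-n\,m_{n-1}(x;\b+1,c)$, and we do not claim (\ref{exp}) there.
\end{rem}

\begin{rem}
For fixed $\b$ and $c$, the single formula (\ref{bessel}) covers both turning points. Near $b$, the Airy approximation of $J_\nu(\rho)$ in \cite[Chapter 11]{Ol97} has argument $(\frac32\phi)^{2/3}$, which is the counterpart of $F$ in \cite[(5.1)]{WW11}. Near $a$, the identity $J_\nu=\cos(\pi\nu)J_{-\nu}+\sin(\pi\nu)Y_{-\nu}$ accounts for the combination of Ai and Bi in \cite[(5.2)]{WW11}. When the parameters vary, both of our approximants occur as actual limits. For fixed $\b$, we have $m_n(x;\b,c)/(\b)_n\to{}_1F_1(-x;\b;t)$ if $n(1-c)\to t$, and Bessel functions of order $x-n$ appear if $n\sqrt c$ has a positive limit; cf. \cite{AT15,Jo01}. Theorem \ref{main} holds through these regimes, and through those with $\b\to\infty$ at any rate, with the same error constants.
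\end{rem}

\end{document}
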